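\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\DeclareMathOperator{\init}{in}

\title{Optimal Gr\"obner Bases for Camera Resectioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connelly, Duff and Loucks-Tavitas proved that, for world points with no four coplanar, the focal polynomials of degrees $6$ through $12$ form a universal Gr\"obner basis of the resectioning ideal. We determine how far a good monomial order can lower this degree. For every point arrangement, however degenerate, the focals of degree at most $11$ form a lexicographic Gr\"obner basis. For large arrangements in general position, no monomial order does better. We solve the same problem in all dimensions: for cameras $\PP^{r-1}\dashrightarrow\PP^{s-1}$ with $2\le s\le r$, the optimal degree is $rs-\binom{s-1}{2}$, while a universal Gr\"obner basis needs degree $rs$.
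\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pinhole camera is a $3\times4$ matrix $A$ of full rank, which sends a world point $q\in\PP^3$ to the image point $Aq\in\PP^2$. Two basic inverse problems come with this model. In \emph{triangulation}, several known cameras observe an unknown point. In \emph{resectioning}, an unknown camera observes several known points. In both problems, the image data that admit an exact solution are dense in a subvariety of a product of projective planes, and one would like to compute with the ideal of this variety.

For triangulation, these are the multiview ideals. Aholt, Sturmfels and Thomas~\cite{AST} found a universal Gr\"obner basis for generic cameras, and Agarwal, Pryhuber and Thomas~\cite{APT} found generators when the camera centers are distinct. See~\cite{atlas,DKT} for later developments. Li~\cite{Li} and Conca, De Negri and Gorla~\cite{CDG} studied the analogous ideals for arbitrary linear projections.

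For resectioning, Connelly, Duff and Loucks-Tavitas~\cite{CDL} proved that certain determinants of degree $k$, the \emph{$k$-focals}, form a universal Gr\"obner basis as $k$ ranges from $6$ to $12$, provided that no four world points are coplanar. Duff and Rydell~\cite[\S6]{DR} record a version in other dimensions, and Connelly and Shehu~\cite{CS} treat resectioning from lines. Among the questions that close~\cite{CDL} are whether the whole range $6\le k\le12$ is needed to generate the ideal, what happens without the noncoplanarity assumption, and what happens in other dimensions.

\subsection{Results and organization}

We determine the least degree that a Gr\"obner basis of a resectioning ideal can be guaranteed to have. For the pinhole camera, Theorem~\ref{thm:main} says the following.
\begin{enumerate}
\item For \emph{every} arrangement of world points, the $k$-focals with $k\le 11$ form a Gr\"obner basis for one fixed lexicographic order. In particular, the $12$-focals are never needed to generate the ideal.
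\item For $n\ge1729$ points with no four coplanar, \emph{every} Gr\"obner basis, for every monomial order, contains an element of degree at least $11$.
\item For $n\ge12$ points with no four coplanar, some monomial orders require degree $12$.
\end{enumerate}
In (1), the focals of a set of points are formed inside its linear span. When no four points are coplanar, they are exactly the focals of~\cite{CDL}. The theorem gives the corresponding sharp degrees for camera matrices of every size.

Section~\ref{sec:focals} recalls earlier results and states the theorem. In Section~\ref{sec:initial} we describe the initial ideals of a resectioning ideal in terms of directed graphs. We use this description to prove the upper bound in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} discusses what remains open.

\subsection{Notation and conventions}

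We work over $\CC$ and write $[n]=\{1,\dots,n\}$. Cameras are $s\times r$ matrices with $r\ge1$ and $s\ge2$, so the pinhole case is $(r,s)=(4,3)$. A point arrangement $\qq\in(\PP^{r-1})^n$ is represented by nonzero vectors $q_1,\dots,q_n\in\CC^r$. It is in \emph{general position} if any $r$ or fewer of these vectors are linearly independent. The $j$th image point has coordinates $p_j[1],\dots,p_j[s]$, and $\CC[\pp]$ is the polynomial ring in all of these, multigraded by $j$. Unless stated otherwise, degree means total degree. Cycles in directed graphs are always directed and simple.

\section{Focals and Gr\"obner bases}\label{sec:focals}

\begin{definition}
The \emph{resectioning variety} of $\qq$ is the closure in $(\PP^{s-1})^n$ of the image of the rational map $A\mapsto(Aq_1,\dots,Aq_n)$. Its vanishing ideal $I(\qq)\subset\CC[\pp]$ is the \emph{resectioning ideal}.
\end{definition}

For pinhole cameras and points with no four coplanar, this agrees with the definition in~\cite{CDL}, by Proposition~7 there.

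\begin{remark}
The resectioning variety for $m$ cameras is a product of $m$ copies of this one. Its ideal is a sum of copies of $I(\qq)$ in disjoint sets of variables, and its initial ideals are the corresponding sums. Our results therefore hold for every $m$, and we take $m=1$ throughout.
\end{remark}

\begin{definition}
Let $\sigma=\{\sigma_1,\dots,\sigma_k\}\subset[n]$ be nonempty. Suppose the vectors $q_j$, $j\in\sigma$, span a space of dimension $\rho$, and let $q_j'\in\CC^\rho$ be their coordinates in a basis of that space. A \emph{$k$-focal} is a minor of order $s\rho+k$ of the $sk\times(s\rho+k)$ matrix
\begin{equation}\label{eq:focal}
\begin{bmatrix}
I_{s\times s}\otimes (q'_{\sigma_1})^{\top}&p_{\sigma_1}&&\\
\vdots&&\ddots&\\
I_{s\times s}\otimes (q'_{\sigma_k})^{\top}&&&p_{\sigma_k}
\end{bmatrix}.
\end{equation}
We index the rows of this matrix by the pairs $(j,c)\in\sigma\times[s]$.
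\end{definition}

A focal is linear in each $p_j$ with $j\in\sigma$. It belongs to $I(\qq)$, because after the substitution $p_j=Aq_j$ the sum of the last $k$ columns lies in the span of the first $s\rho$. If $(r,s)=(4,3)$ and no four points are coplanar, then $k$-focals exist only for $k\ge6$. In that case $\rho=4$, and we recover the focals of~\cite{CDL}.

The two earlier results closest to ours are as follows. Our proofs use only the second.

\begin{theorem}\label{thm:known}
Let $\qq\in(\PP^{r-1})^n$.
\begin{enumerate}
\item \cite[Theorem 6]{CDL} If $(r,s)=(4,3)$ and no four points are coplanar, then the $k$-focals with $6\le k\le12$ form a universal Gr\"obner basis of $I(\qq)$.
\item \cite[Theorem 4.1 and \S1]{CDG} For every $\qq$, the ideal $I(\qq)$ is a Cartwright--Sturmfels ideal. Consequently, each of its initial ideals is generated by monomials of degree at most one in each $p_j$.
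\end{enumerate}
\end{theorem}

Part (2), which also follows from~\cite{Li}, is proved in~\cite{CDG} for the ideal of the closed image of any tuple of surjective linear maps. Here these maps are $A\mapsto Aq_j$.

The \emph{row order} on $\CC[\pp]$ is the lexicographic order with
\[
p_1[1]>p_2[1]>\dots>p_n[1]>p_1[2]>\dots>p_n[2]>\dots>p_n[s].
\]
For $r\ge0$ and $s\ge1$ we put
\begin{equation}\label{eq:d}
d(r,s)=\sum_{i=1}^r\min(i+1,s)=
\begin{cases}
rs-\binom{s-1}{2}&\text{if }s\le r+1,\\[2pt]
r(r+3)/2&\text{if }s\ge r+1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $r\ge1$, $s\ge2$ and $\qq\in(\PP^{r-1})^n$.
\begin{enumerate}
\item The $k$-focals with $k\le d(r,s)$ form a Gr\"obner basis of $I(\qq)$ for the row order.
\item There is an integer $n_0(r,s)$ with the following property. If $n\ge n_0(r,s)$ and $\qq$ is in general position, then for every monomial order $<$ the ideal $\init_<I(\qq)$ has a minimal generator of degree at least $d(r,s)$. One may take $n_0(4,3)=12^3+1$.
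\item If $n\ge rs$ and $\qq$ is in general position, then for some monomial order $<$ the ideal $\init_<I(\qq)$ has a minimal generator of degree $rs$.
\end{enumerate}
\end{theorem}

\begin{example}
For the pinhole camera, $d(4,3)=2+3+3+3=11$, and for a planar scene $d(3,3)=8$. When $s=r$, the cone over the resectioning variety is a matrix orbit closure in the sense of Berget and Fink. They cut it out set-theoretically by closely related minors, also indexed by subsets of the points~\cite[\S4]{BF}. In this case the row order lowers the degree from $r^2$ to $(r^2+3r-2)/2$.

When $r=1$, the ideal $I(\qq)$ is generated by the $2\times2$ minors of a generic $s\times n$ matrix. Theorem~\ref{thm:main} then reduces to classical facts~\cite{St}: these minors form a lexicographic Gr\"obner basis, while a universal Gr\"obner basis needs degree $s$ if $n\ge s$.
\end{example}

\section{Initial ideals and certificates}\label{sec:initial}

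We call the elements of $[n]$ \emph{positions} and the elements of $[s]$ \emph{letters}. A \emph{word} on $\sigma\subset[n]$ is a map $w:\sigma\to[s]$, which we identify with the monomial $p^w=\prod_{j\in\sigma}p_j[w_j]$. A \emph{subword} is a restriction of $w$. By Theorem~\ref{thm:known}(2), every initial ideal of $I(\qq)$ is generated by words. In this section we fix a monomial order $<$ and decide which words lie in $\init_<I(\qq)$.

\begin{definition}\label{def:cert}
Let $w$ be a word on $\sigma$, and let $(q_j)_{j\in\sigma}$ be vectors, possibly zero. A \emph{certificate} for $w$ is a family of sets $P_j\subset\sigma\setminus\{j\}$, for $j\in\sigma$, such that:
\begin{enumerate}
\item each $q_j$ lies in the span of $\{q_i:i\in P_j\}$;
\item in the directed graph with arcs $j\to i$ for $i\in P_j$, every cycle $Z$ is \emph{positive}, meaning that
\[
\prod_{j\in Z}p_j[w_j]>\prod_{j\in Z}p_{j^+}[w_j],
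\]
where $j^+$ is the successor of $j$ on $Z$.
\end{enumerate}
The \emph{core} of the certificate is $\bigcup_jP_j$.
\end{definition}

We will use the following standard fact about shortest paths.

\begin{lemma}\label{lem:potential}
Consider a finite directed graph with real arc lengths $\ell$, in which some arcs are marked. The following are equivalent.
\begin{enumerate}
\item Every cycle has nonnegative length, and every cycle with a marked arc has positive length.
\item There are real numbers $t_j$ with $t_i\le t_j+\ell(j\to i)$ for every arc, with strict inequality for marked arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (2), sum the inequalities along a cycle. Given (1), shorten the marked arcs slightly, so that all cycles still have nonnegative length. Then let $t_i$ be the least length of a possibly empty path ending at $i$.
\end{proof}

A \emph{weight matrix} for $<$ is a real matrix $\omega=(\omega_{j,c})$ such that, when $p_j[c]$ is given weight $\omega_{j,c}$, larger words have strictly larger weight. There are finitely many words, so an integer weight matrix exists~\cite[Chapter 1]{St}. Given a weight matrix, a word $w$ on $\sigma$ and $t\in\RR^\sigma$, put
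\[
P_j(t)=\{i\in\sigma:\ t_i+\omega_{i,w_j}<t_j+\omega_{j,w_j}\}.
\]
We say that $j$ is \emph{$t$-dependent} if $q_j$ lies in the span of $\{q_i:i\in P_j(t)\}$.

\begin{lemma}\label{lem:tests}
Let $w$ be a word on a nonempty set $\sigma$.
\begin{enumerate}
\item The word $w$ has a certificate if and only if, for some $t$, every $j\in\sigma$ is $t$-dependent. In that case $p^w$ is the leading monomial of a $|\sigma|$-focal.
\item If, for some $t$, no $j\in\sigma$ is $t$-dependent, then $p^w\notin\init_<I(\qq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give an arc $j\to i$ the length $\omega_{j,w_j}-\omega_{i,w_j}$. A cycle is positive exactly when its length is positive. The equivalence is therefore Lemma~\ref{lem:potential} with all arcs marked.

Suppose every position is $t$-dependent. For each letter $c$, choose a basis $B_c\subset\sigma$ of the span of $(q_i)_{i\in\sigma}$ greedily, in increasing order of $t_i+\omega_{i,c}$. Then $j\notin B_{w_j}$, and we can write $q_j=\sum_i a_{ji}q_i$ with $a_{ji}=0$ unless $i\in B_{w_j}\cap P_j(t)$.

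Consider the minor of~\eqref{eq:focal} on the $s\rho$ rows $(i,c)$ with $i\in B_c$ and the $|\sigma|$ rows $(j,w_j)$. From row $(j,w_j)$ subtract the rows $(i,w_j)$ with coefficients $a_{ji}$. This clears its first $s\rho$ entries. Hence the minor is a nonzero constant times $\det M$, where $M$ is the $\sigma\times\sigma$ matrix with
\[
M_{jj}=p_j[w_j],\qquad M_{ji}=-a_{ji}\,p_i[w_j]\quad(i\ne j).
\]
The identity permutation contributes $p^w$ to $\det M$. Any other permutation with a nonzero contribution is a product of disjoint positive cycles, so it contributes a smaller monomial.

(2) Suppose $p^w$ is the leading monomial of $f\in I(\qq)$. We may take $f$ to be multihomogeneous, so all of its monomials are words on $\sigma$. Give $p_i[c]$ the weight $t_i+\omega_{i,c}$. This adds the same constant to the weight of every word on $\sigma$, so the initial form of $f$ is a scalar multiple of $p^w$.

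The polynomial $f$ lies in the ideal $L$ of the linear space $\{(Aq_i)_{i\in\sigma}: A\in\CC^{s\times r}\}$. The ideal of initial forms of $L$ is generated by linear forms, so it is prime. It contains $p^w$, and hence some variable $p_j[w_j]$. Thus $p_j[w_j]$ is the initial form of a linear form $\sum_{i,c}b_{ic}\,p_i[c]$ in $L$. Membership in $L$ means that $\sum_ib_{ic}q_i=0$ for every $c$. Taking $c=w_j$ shows that $j$ is $t$-dependent.
\end{proof}

These two tests suffice to decide every word. The proof adapts the value iteration method for mean payoff games and tropical inequalities; see~\cite{AGG}.

\begin{proposition}\label{prop:criterion}
A word lies in $\init_<I(\qq)$ if and only if one of its nonempty subwords has a certificate.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem:tests}(1). For the other, let $w$ be a word on $\sigma$ with $p^w\in\init_<I(\qq)$, and take an integer weight matrix. Start from $t^0=0$, and obtain $t^{k+1}$ from $t^k$ by subtracting $1$ at every $t^k$-dependent position. By Lemma~\ref{lem:tests}(2), some coordinate decreases at each step. So the set $\tau$ of coordinates tending to $-\infty$ is nonempty.

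The other coordinates are eventually constant. Hence there is $k_0$ such that $P_j(t^k)\subset\tau$ for all $j\in\tau$ and $k\ge k_0$. Choose $k_1$ so that every $j\in\tau$ is $t^k$-dependent for some $k$ with $k_0\le k<k_1$, and let $k(j)$ be the last such $k$. We claim that the sets $P_j=P_j(t^{k(j)})$ form a certificate for $w|_\tau$.

Condition (1) of Definition~\ref{def:cert} holds by the choice of $k(j)$. Put $t=t^{k_1}$. For $i\in P_j$, integrality gives
\[
t_j+\omega_{j,w_j}=t^{k(j)}_j-1+\omega_{j,w_j}\ \ge\ t_i^{k(j)}+\omega_{i,w_j}\ \ge\ t_i+\omega_{i,w_j}.
\]
The last inequality is strict if $k(i)\ge k(j)$, and every cycle contains an arc with this property. Summing along a cycle shows that it is positive.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{Proof outline and preliminary facts}

A certificate restricts to a certificate on its core. To prove Theorem~\ref{thm:main}(1), it therefore suffices to find certificates with small cores. The proof of Lemma~\ref{lem:tests} uses one basis for each letter, which gives a core of size at most $rs$. For the row order we do better by induction on the number of letters. Either the first letter can be left out of the core, or a single position carrying it supplies one dimension for all the other letters at once.

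By~\eqref{eq:d}, the number $d(\rho,s)$ is the sum of the first $\rho$ terms of a nondecreasing sequence of positive integers. It is thus superadditive in $\rho$, and it is nondecreasing in both arguments. For $\rho\ge1$ and $s\ge2$, splitting off the first term gives
\begin{equation}\label{eq:recursion}
d(\rho,s)=\rho+1+d(\rho-1,s-1).
\end{equation}

\subsection{Shrinking a certificate}

\begin{lemma}\label{lem:shrink}
Let $s\ge1$, let $w:\sigma\to[s]$ be a word, and let $(q_j)_{j\in\sigma}$ be vectors, possibly zero, spanning a space of dimension $\rho$. If $w$ has a certificate for the row order, then it has one whose core has at most $d(\rho,s)$ elements.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=1$, no cycle is positive, so the graph of the certificate is acyclic. Working back from its sinks shows that every $q_j$ is zero, and we may take every $P_j$ empty.

Let $s\ge2$, and let $(P_j)$ be a certificate. Put $F=\{j\in\sigma:w_j=1\}$ and $x_j=2^{-j}$.

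\smallskip\noindent\emph{Step 1: sorting the positions into levels.}
Give any arc $j\to i$ the length $x_j-x_i$ if $j\in F$, and length $0$ otherwise. We claim that a cycle $Z$ meeting $F$ is positive if and only if its length is positive. If $Z\subset F$, the two monomials in Definition~\ref{def:cert} coincide and the length is zero. Otherwise, $J=Z\cap F$ differs from its set of successors $J^+$. The cycle is then positive exactly when the least element of the symmetric difference of $J$ and $J^+$ lies in $J$. This is equivalent to $\sum_{j\in J}x_j>\sum_{j\in J^+}x_j$, which proves the claim.

Apply Lemma~\ref{lem:potential}, marking the arcs whose tails lie in $F$. We obtain $t\in\RR^\sigma$ such that every arc $j\to i$ of the certificate satisfies
\begin{equation}\label{eq:levels}
t_i+x_i<t_j+x_j\quad\text{if }j\in F,\qquad\qquad t_i\le t_j\quad\text{if }j\notin F.
\end{equation}
These inequalities persist if we lower the $t_j$ with $j\in F$ by small amounts. We may therefore assume that each element of $F$ is alone in its level set of $t$. List the level sets as $T_1,T_2,\dots$ in increasing order of $t$.

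\smallskip\noindent\emph{Step 2: shrinking each level.}
Consider the vectors indexed by $T_a$ modulo the span of those indexed by $T_1\cup\dots\cup T_{a-1}$. Let $\rho_a$ be the dimension that these residue classes span, so $\sum_a\rho_a=\rho$. We choose a subset $U_a\subset T_a$ whose classes span the same space.

If $T_a$ is a single element of $F$, take $U_a=T_a$ when $\rho_a=1$, and $U_a=\emptyset$ when $\rho_a=0$. Otherwise $w|_{T_a}$ uses only the letters $2,\dots,s$. By~\eqref{eq:levels}, the sets $P_j\cap T_a$ form a certificate for $w|_{T_a}$ with respect to the residue classes. By induction, there is such a certificate $(P_j')_{j\in T_a}$ whose core has at most $d(\rho_a,s-1)$ elements. Let $U_a$ be this core. In both cases,
\begin{equation}\label{eq:Ua}
|U_a|\le d(\rho_a,s-1),
\end{equation}
and the vectors indexed by $U_1\cup\dots\cup U_a$ have the same span as those indexed by $T_1\cup\dots\cup T_a$.

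Put $U=\bigcup_aU_a$. For $j\in T_a\setminus F$, define
\[
P_j''=P_j'\cup U_1\cup\dots\cup U_{a-1}.
\]
Then $q_j$ lies in the span of the vectors indexed by $P''_j$, and the new arcs satisfy~\eqref{eq:levels}. A cycle formed by these arcs stays within one level, so it is positive.

\smallskip\noindent\emph{Step 3: the first letter.}
It remains to define $P_j''$ for $j\in F$. If $U\cap F=\emptyset$, take $P_j''=U$. No arc then enters $F$, so no cycle meets $F$. We have a certificate with core inside $U$. By~\eqref{eq:Ua} and superadditivity, $|U|\le d(\rho,s-1)\le d(\rho,s)$.

If $U\cap F\ne\emptyset$, then some level has $|U_a|=\rho_a=1$. Applying~\eqref{eq:Ua} to the other levels gives $|U|\le1+d(\rho-1,s-1)$. Choose a basis $B\subset\sigma$ greedily, in increasing order of $t_i+x_i$, and for $j\in F$ set
\[
P_j''=\{i\in B:\ t_i+x_i<t_j+x_j\}.
\]
By~\eqref{eq:levels} and the greedy choice, the span of these vectors contains every $q_i$ with $i\in P_j$, and hence contains $q_j$. All arcs of the new graph satisfy~\eqref{eq:levels}. So every cycle meeting $F$ has positive length, and is positive by Step~1. We obtain a certificate with core inside $B\cup U$. By~\eqref{eq:recursion},
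\[
|B\cup U|\le\rho+1+d(\rho-1,s-1)=d(\rho,s).\qedhere
\]
\end{proof}

\subsection{Completing the proof}

Let $<$ be the row order, and take a minimal generator of $\init_<I(\qq)$. By Theorem~\ref{thm:known}(2), it is a word $p^w$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:shrink}, some nonempty subword has a certificate whose core $\tau$ has at most $d(r,s)$ elements. The core is nonempty because the $q_j$ are nonzero. The certificate restricts to one for $w|_\tau$, so Lemma~\ref{lem:tests}(1) gives a $|\tau|$-focal whose leading monomial divides $p^w$. This proves Theorem~\ref{thm:main}(1).

\section{Proof of the lower bounds}\label{sec:lower}

Throughout this section, $\qq$ is in general position. A word is a minimal generator of $\init_<I(\qq)$ if it lies in this ideal and no longer does so after any one position is deleted. We construct long words of this kind.

\subsection{Covering letters}

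Fix a weight matrix $\omega$ for $<$. For $u\in\RR^s$, the \emph{height} of the letter $c$ at position $j$ is
\[
H_c(j)=\omega_{j,c}-u_c.
\]
A position $j$ of a word $w$ \emph{covers} the letter $c$ if $H_c(j)<H_{w_j}(j)$.

\begin{lemma}\label{lem:cover}
Let $w$ be a nonempty word and let $u\in\RR^s$.
\begin{enumerate}
\item If every letter occurring in $w$ is covered by at least $r$ positions, then $p^w\in\init_<I(\qq)$.
\item If every letter occurring in $w$ is covered by at most $r-1$ positions, then $p^w\notin\init_<I(\qq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_i=-H_{w_i}(i)$. Then $t_i+\omega_{i,c}=u_c+H_c(i)-H_{w_i}(i)$, so $P_j(t)$ is the set of positions covering $w_j$. By general position, $j$ is $t$-dependent if and only if $|P_j(t)|\ge r$. Now apply Lemma~\ref{lem:tests}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Take disjoint sets $X_1,\dots,X_s$ of $r$ positions each, and let $w$ have the letter $c$ on $X_c$. Read letters modulo $s$. For $j\in X_c$, put $\omega_{j,c}=0$ and $\omega_{j,c-1}=-1$, and set all remaining entries of $\omega$ equal to $2s$.

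For $u=0$, the $r$ positions of $X_c$ cover $c-1$. For $u=(2,4,\dots,2s)$, the positions of $X_1$ cover only $s$, and the other positions cover nothing. All the comparisons involved are strict, so they survive a small generic perturbation of $\omega$. After adding a constant to all entries, the perturbed matrix is a weight matrix for a monomial order. By Lemma~\ref{lem:cover}, the initial ideal contains $p^w$, but contains no word obtained from it by deleting a position of $X_1$. Cyclically shifting $u$ gives the same conclusion for each $X_c$. So $p^w$ is a minimal generator, of degree $rs$.
\end{proof}

We turn to Theorem~\ref{thm:main}(2), so the order $<$ is now arbitrary. For positions $i\ne j$, the numbers $\omega_{i,c}-\omega_{j,c}$, $c\in[s]$, are distinct, because distinct words have distinct weights. Call a set of positions \emph{monotone} if these numbers increase with $c$ whenever $i<j$ lie in the set. Equivalently, each function
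\[
h_g(j)=\omega_{j,g+1}-\omega_{j,g},\qquad 1\le g<s,
\]
is strictly decreasing on the set. Lemma~\ref{lem:cover} is unaffected by renaming letters or positions, and we will do so freely.

\subsection{The pinhole camera}

Let $(r,s)=(4,3)$ and $n>12^3$. We first find $13$ monotone positions by the Erd\H{o}s--Szekeres argument. Each of the letter sequences $123$, $231$, $312$ defines a partial order on $[n]$, in which $i$ precedes $j$ if $\omega_{i,c}-\omega_{j,c}$ increases as $c$ runs through the sequence. Any two positions are comparable in one of these orders. Label each position by the sizes of the longest chains ending there, one for each order. Distinct positions get distinct labels, so some chain has $13$ elements. After renaming, $\{1,\dots,13\}$ is monotone.

Put $h=h_1+h_2$. We may assume that
\begin{equation}\label{eq:case}
h(7)>h_1(4)+h_2(10).
\end{equation}
Indeed, the two sides differ because distinct words have distinct weights. The renaming $j\mapsto14-j$, $c\mapsto4-c$ preserves monotonicity and reverses the inequality.

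We claim that the following word of degree $11$ is a minimal generator:
\[
p^w=p_1[2]\,p_2[2]\,p_3[2]\cdot p_4[1]\,p_5[1]\,p_6[1]\cdot p_7[3]\cdot p_{10}[2]\,p_{11}[2]\,p_{12}[2]\,p_{13}[2].
\]
Write $a=u_2-u_1$ and $b=u_3-u_2$, so that $H_2-H_1=h_1-a$ and $H_3-H_2=h_2-b$. We use only pairs $(a,b)$ in the region
\[
h_1(7)\le a\le h_1(3),\qquad h_2(10)\le b\le h_2(7),\qquad a+b\le h(7).
\]
In this region, monotonicity shows that the letter $c$ can be covered only by positions in $E_c$, where
\[
E_1=\{1,2,3,7\},\qquad E_2=\{4,5,6,7\},\qquad E_3=\{10,11,12,13\}.
\]
By~\eqref{eq:case}, all twelve of these covers occur at $(a,b)=(h_1(4)+\varepsilon,\ h_2(10)+\varepsilon)$ for small $\varepsilon>0$. Hence $p^w\in\init_<I(\qq)$. Now consider three more points of the region.
\begin{enumerate}
\item At $(h_1(4),h_2(10))$, position $4$ does not cover $2$, and position $10$ does not cover $3$.
\item At $(\min\{h_1(3),\,h(7)-h_2(10)\},\ h_2(10))$, one of the positions $3$ and $7$ does not cover $1$, and position $10$ does not cover $3$.
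\item At $(h_1(7),h_2(7))$, position $7$ covers neither $1$ nor $2$.
\end{enumerate}
If we delete a position of $E_c$, then at the $c$th of these points every letter is covered at most three times. The claim follows from Lemma~\ref{lem:cover}(2).

\subsection{Cameras of arbitrary size}

If $s>r+1$, then $d(r,s)=d(r,r+1)$, and we use only the first $r+1$ letters. This is allowed because Lemma~\ref{lem:cover} concerns only the letters that occur in a word. So assume $s\le r+1$. We must find a minimal generator of degree at least $rs-\binom{s-1}{2}$.

\smallskip\noindent\emph{Step 1: making the heights uniform.}
Color each pair $i<j$ by the relative order of the numbers $\omega_{i,c}-\omega_{j,c}$. By Ramsey's theorem, after renaming letters, there is a monotone set of any prescribed size once $n$ is large enough. We work inside this set.

Given positions $\theta_1<\dots<\theta_{s-1}$, called \emph{thresholds}, choose $u$ with $u_{g+1}-u_g=h_g(\theta_g)$. Then $H_{g+1}(j)-H_g(j)=h_g(j)-h_g(\theta_g)$. Let \emph{zone $c$} consist of the positions strictly between $\theta_{c-1}$ and $\theta_c$, where $\theta_0=-\infty$ and $\theta_s=\infty$. For $j$ in zone $c$,
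\begin{equation}\label{eq:valley}
H_1(j)>\dots>H_{c}(j)<\dots<H_s(j).
\end{equation}
These heights are distinct, since the difference of any two is the difference of the weights of two distinct words.

Color each $s$-subset $\{j_1<\dots<j_s\}$ by the following data: for every $c$, the ranking of the letters by height at $j_c$ when the other $s-1$ elements are the thresholds. Apply Ramsey's theorem again. For $n\ge n_0(r,s)$, we obtain a monotone set $\Omega$ of $2rs+1$ positions and rankings $\pi_1,\dots,\pi_s$ with the following property. For \emph{every} choice of thresholds in $\Omega$, the letters are ranked by $\pi_c$ at every position of $\Omega$ in zone $c$. Thus the letters covered by a position depend only on its own letter and its zone.

\smallskip\noindent\emph{Step 2: the word.}
We build $w$ zone by zone. From left to right, zone $c$ contains:
\begin{itemize}
\item an \emph{opening} position with letter $c-1$, if $c>1$;
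\item $m_c$ positions carrying the second lowest letter of $\pi_c$;
\item a \emph{closing} position with letter $c+1$, if $c<s$.
\end{itemize}
All of these positions cover $c$, and the $m_c$ middle ones cover nothing else. By~\eqref{eq:valley}, an opening position covers only letters larger than its own, and a closing position covers only letters smaller than its own. Each letter is carried by at most one opening and one closing position. So the letter $c$ is covered by at most $s-1\le r$ opening and closing positions in total. We can therefore choose $m_c\ge0$ so that $c$ is covered exactly $r$ times.

The word then has at most $rs$ positions. Place it on the second, fourth, sixth, and subsequent even-numbered elements of $\Omega$. This leaves room for a threshold in every gap and at both ends. With thresholds separating the zones as described, Lemma~\ref{lem:cover}(1) gives $p^w\in\init_<I(\qq)$.

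\smallskip\noindent\emph{Step 3: its degree.}
There are $rs$ covers in all. Call a cover \emph{extra} if a position in zone $c$ covers a letter other than $c$. The degree of $p^w$ is $rs$ minus the number of extra covers. Each extra cover is of one of two kinds, for some letters $a,b$ with $b\ge a+2$:
\begin{itemize}
\item the opening position of zone $a+1$, which has letter $a$, covers $b$;
\item the closing position of zone $b-1$, which has letter $b$, covers $a$.
\end{itemize}
The first position precedes the second, and $H_b-H_a$ is decreasing on $\Omega$. If $H_b<H_a$ at the first position, the same holds at the second. So at most one of the two kinds occurs for each pair $(a,b)$. There are $\binom{s-1}{2}$ such pairs, and hence $\deg p^w\ge rs-\binom{s-1}{2}$.

\smallskip\noindent\emph{Step 4: minimality.}
Delete any position of $w$, say from zone $e$. The letter $e$ loses a cover. For each $c<e$, move $\theta_c$ to just before the closing position of zone $c$. For each $c>e$, move $\theta_{c-1}$ to just after the opening position of zone $c$. The thresholds are still strictly increasing and lie in $\Omega$.

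For each $c\ne e$, exactly one position has left zone $c$. It now lies in the zone indexed by its own letter, so by~\eqref{eq:valley} it covers nothing. All other positions stay in their zones and cover the same letters as before. Every letter is now covered at most $r-1$ times. By Lemma~\ref{lem:cover}(2), the shortened word is not in $\init_<I(\qq)$. Thus $p^w$ is a minimal generator, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusion}\label{sec:conclusion}

The degree $12$ in the theorem of~\cite{CDL} is unavoidable for a universal Gr\"obner basis. For a single well-chosen order the sharp degree is $11$, and it is achieved with no assumption on the world points. In general, these two degrees are $rs$ and $d(r,s)$.

Our lower bounds concern Gr\"obner bases rather than arbitrary generating sets, and they leave two questions open. First, we have not optimized $n_0(r,s)$, and the general value supplied by Ramsey's theorem is very large. What is the least $n$ for which every monomial order requires degree $11$ in the pinhole case? Second, $I(\qq)$ is invariant under a common change of coordinates in the image, so Theorem~\ref{thm:main} holds in every image coordinate system. Can the degree be lowered by choosing different coordinates for each image point?

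\begin{thebibliography}{99}

\bibitem{atlas} S.~Agarwal, T.~Duff, M.~Lieblich and R.~R.~Thomas, \emph{An atlas for the pinhole camera}, arXiv:2206.13468.

\bibitem{APT} S.~Agarwal, A.~Pryhuber and R.~R.~Thomas, \emph{Ideals of the multiview variety}, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{43} (2021), arXiv:1812.09470.

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. \textbf{65} (2013), arXiv:1107.2875.

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman, \emph{Tropical polyhedra are equivalent to mean payoff games}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{BF} A.~Berget and A.~Fink, \emph{Matrix orbit closures}, Beitr. Algebra Geom. \textbf{59} (2018), arXiv:1306.1810.

\bibitem{CDG} A.~Conca, E.~De~Negri and E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra \textbf{2} (2018), arXiv:1705.00575.

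\bibitem{CDL} E.~Connelly, T.~Duff and J.~Loucks-Tavitas, \emph{Algebra and geometry of camera resectioning}, Math. Comp. \textbf{94} (2025), no.~355. Numbering follows arXiv:2309.04028.

\bibitem{CS} E.~Connelly and E.~Shehu, \emph{Algebra and geometry of resectioning problems for lines}, arXiv:2612.24534.

\bibitem{DKT} T.~Duff, J.~Kendrick and R.~R.~Thomas, \emph{Universal Gr\"obner bases of (universal) multiview ideals}, arXiv:2509.12376.

\bibitem{DR} T.~Duff and F.~Rydell, \emph{Metric multiview geometry---a catalogue in low dimensions}, arXiv:2402.00648.

\bibitem{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. IMRN (2018).

\bibitem{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series, vol.~8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
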